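# Chains of geometrically thick tori around compact objects with a quadrupole moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider perfect-fluid tori of constant specific angular momentum (Polish doughnuts) in static, axisymmetric and asymptotically flat vacuum spacetimes. Memmen and Perlick found double tori in the $q$-metric when the mass $M_0$ and the quadrupole moment $M_2$ satisfy $1<M_2/M_0^3<4/3$. We prove that there are chains of any number $N$ of concentric tori, all with the same specific angular momentum, whose Roche lobes touch in cusps. The radii of the two edges and of the $N-1$ cusps can be prescribed arbitrarily. Exactly one superposition of $N-1$ concentric $q$-metrics carries such a chain, and no superposition of fewer does. For every $N\ge2$ we also determine all quadrupole moments for which a non-negative line source can carry a chain. The range is $M_2/M_0^3>1$ if the centrifugal barrier is to enclose the whole singularity, and $M_2/M_0^3>-1/3$ otherwise. In the second case any finite number of multipole moments can have their Schwarzschild values.

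## 1 Introduction

What we know about a dark compact object comes largely from the matter that orbits it. The simplest model of such matter with a finite thickness is the Polish doughnut, a stationary test fluid that rotates with constant specific angular momentum [1, 2]. Its shape does not depend on the barotropic equation of state, so it is a direct probe of the geometry. Around a Schwarzschild black hole, each value of the angular momentum gives at most one torus.

Black hole mimickers behave differently. Memmen and Perlick [3] found *double tori* in two vacuum spacetimes with a quadrupole moment, the $q$-metric and the Erez-Rosen metric. The two Roche lobes meet in a cusp, and their cross-section looks like a fish. In the $q$-metric this happens for $1<M_2/M_0^3<4/3$. Tori with two centres are also known around boson stars [4, 5], around black holes with scalar hair [6], and in the parametrised spherical metrics studied by Cassing and Rezzolla [7]. The ringed discs of Pugliese and Stuchlík [8] contain many tori, but each ring has its own angular momentum.

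To our knowledge, two questions have remained open. Can a vacuum field hold more than two concentric tori with one angular momentum? And which quadrupole moments are compatible with multiple tori? We answer both for Weyl metrics with a non-negative line source.

Our method rests on the fact that the boundary of the fluid is given by an equation that is linear in the source. Prescribing edges and cusps then becomes a moment problem. We treat it with the classical geometry of moment cones, see Karlin and Studden [9], and we prove the properties of the cone that we use.

Section 2 introduces the spacetimes and defines $N$-fold tori. Section 3 constructs them, with arbitrary radii, in superposed $q$-metrics (Theorem 1). Section 4 determines the possible quadrupole moments (Theorems 2 and 3). Throughout, $c=G=1$, the signature is $(-,+,+,+)$, and zeros are counted with multiplicity.

## 2 Circular motion in Weyl spacetimes

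### 2.1 Line sources

We consider the Weyl metrics

$$
g=-e^{-2U}dt^2+e^{2U}\big[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\big],\qquad
U=\int\frac{d\mu(\zeta)}{\sqrt{\rho^2+(z-\zeta)^2}} . \tag{1}
$$

The *line source* $\mu\neq0$ is a finite, non-negative, even measure with compact support. The vacuum equations give $\gamma$ by a quadrature, and $\gamma$ will play no role. The Geroch-Hansen moment $M_j$ is a polynomial in the moments of $\mu$ of order at most $j$ [10]. With the sign convention of [3],

$$
M_0=\int d\mu,\qquad M_2=\int\zeta^2d\mu-\tfrac13M_0^3 . \tag{2}
$$

An *$n$-rod metric* is generated by $n$ concentric uniform rods $|\zeta|<a_j$, with distinct half-lengths $a_j>0$ and densities $p_j/4>0$. Superpositions of rods are classical, cf. [11]. Explicitly,

$$
e^{2U}=\prod_{j=1}^n\left(\frac{R_j^++R_j^-+2a_j}{R_j^++R_j^--2a_j}\right)^{p_j/2},\qquad R_j^\pm=\sqrt{\rho^2+(z\pm a_j)^2}.
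$$

For $n=1$ this is the $q$-metric [12], with mass parameter $a_1$ and $q=p_1/2-1$. For any $n$ we have

$$
2U(\rho,0)=\sum_jp_j\operatorname{arsinh}\frac{a_j}{\rho},\qquad
\frac{\partial_zU}{z}=-\sum_j\frac{p_ja_j}{R_j^+R_j^-(R_j^++R_j^-)}<0, \tag{3}
$$

$$
\frac{M_2}{M_0^3}=\frac43\,\frac{\sum_jp_ja_j^3}{\big(\sum_jp_ja_j\big)^3}-\frac13 . \tag{4}
$$

### 2.2 Effective potential and multiple tori

A barotropic fluid with constant specific angular momentum $l>0$ has the effective potential [2, 3]

$$
\mathcal W=-\tfrac12\ln\big(e^{2U}-l^2\rho^{-2}e^{-2U}\big).
$$

It may fill any component of the *fluid region* $\mathcal T=\{\mathcal W\le\mathcal W_{\rm in}\}$ in the half-plane $\rho>0$, where $\mathcal W_{\rm in}$ is a constant. We replace $(l,\mathcal W_{\rm in})$ by the equivalent parameters

$$
b=2l\,e^{2\mathcal W_{\rm in}}>0,\qquad C=-2\mathcal W_{\rm in}.
$$

The inequality $e^{2U}-l^2\rho^{-2}e^{-2U}\ge e^{C}$ is quadratic in $e^{2U}$. Solving it gives $\mathcal T=\{H\ge0\}$, where

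$$
H=2U-G_b(\rho)-C,\qquad G_b(\rho)=\ln\frac{1+\sqrt{1+b^2/\rho^2}}{2}. \tag{5}
$$

Near $H=0$, the function $\mathcal W_{\rm in}-\mathcal W$ equals $H$ times a smooth positive factor. We write $h(\rho)=H(\rho,0)$.

**Definition.** Let $N\ge2$ and $0<\rho_0<\dots<\rho_N$. An *$N$-fold torus* with these radii is a component of $\mathcal T$ of the form $\{\rho_0\le\rho\le\rho_N,\ |z|\le Z(\rho)\}$ such that

- $Z$ is continuous and vanishes exactly at $\rho_0,\dots,\rho_N$;
- $\mathcal W<\mathcal W_{\rm in}$ in the interior;
- $\mathcal W$ has non-degenerate saddles at the cusps $(\rho_i,0)$, $0<i<N$.

We call $\mathcal T$, and the tori in it, *shielded* if all of $\mathcal T$ is bounded away from the axis.

Each of the $N$ Roche lobes contains a minimum of $\mathcal W$, that is, a centre. The fish in the $q$-metric is a shielded 2-fold torus. An $N$-fold torus requires $h$ to vanish at $\rho_0$ and $\rho_N$ and to vanish twice at each cusp, which makes $2N$ zeros.

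There is a simple converse. We say that $h$ has the *chain pattern* if it has simple zeros at $\rho_0,\rho_N$ and double zeros at the other $\rho_i$, is positive elsewhere in $(\rho_0,\rho_N)$, and is negative outside $[\rho_0,\rho_N]$. Suppose in addition that $\partial_zH/z<0$ and that $H<0$ for large $|z|$. Then $H$ decreases with $|z|$, and its Hessian at each cusp is diagonal with signs $(+,-)$. Hence $\mathcal T$ is an $N$-fold torus.

By (3), an $n$-rod metric satisfies the two additional conditions whenever $C>0$. The same argument applies inside a rectangle on whose boundary $H<0$.

## 3 Tori in superposed $q$-metrics

### 3.1 Zeros in the equatorial plane

We begin by bounding the number of zeros of $h$. We include two terms that correspond to the limits $a\to0$ and $a\to\infty$ of a rod:

$$
h(\rho)=\sum_jp_j\operatorname{arsinh}\frac{a_j}{\rho}+\frac m\rho-\kappa\ln\rho-G_b(\rho)-C,\qquad p_j>0,\quad m,\kappa\ge0 . \tag{6}
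$$

**Lemma 1.** *Let $k$ be the number of distinct $a_j$ that are smaller than $b$.*

*(a) The function (6) has at most $2k+2$ zeros if $m=0$, and at most $2k+3$ if $m>0$.*

*(b) Suppose that $m=0$, that $\kappa+\sum p_j>0$, and that $h$ has $2k+2$ zeros. Then $h<0$ below its first and above its last zero, and $\kappa+\sum p_j<1$. If $\kappa=0$, then $C>0$.*

*Proof.* With $x=\rho^2$ we have

$$
\rho h'=1-\sqrt{\frac{x}{x+b^2}}-\sum_j\frac{p_ja_j}{\sqrt{x+a_j^2}}-\frac m{\sqrt x}-\kappa . \tag{7}
$$

We use the elementary integrals

$$
1-\sqrt{\frac{x}{x+b^2}}=\frac1\pi\int_0^{b^2}\!\sqrt{\frac{\sigma}{b^2-\sigma}}\,\frac{d\sigma}{\sigma+x},\qquad
\frac1{\sqrt{x+a^2}}=\frac1\pi\int_{a^2}^\infty\!\frac{1}{\sqrt{\sigma-a^2}}\,\frac{d\sigma}{\sigma+x}.
$$

They give

$$
\rho h'=-\kappa+\frac1\pi\int_0^\infty\frac{\omega(\sigma)\,d\sigma}{\sigma+x},\qquad
\omega=\sqrt{\frac{\sigma}{b^2-\sigma}}\,\mathbf 1_{\sigma<b^2}-\sum_j\frac{p_ja_j\,\mathbf 1_{\sigma>a_j^2}}{\sqrt{\sigma-a_j^2}}-\frac m{\sqrt\sigma}. \tag{8}
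$$

For $\sigma>b^2$ we have $\omega\le0$. The points $a_j^2<b^2$ cut $(0,b^2)$ into $k+1$ intervals, and $\omega$ is strictly increasing on each of them. It starts from $-\infty$ on each, except on the first when $m=0$, where it is positive.

Let $P$ be the polynomial with leading coefficient $-1$ and the following roots: $b^2$, the $k$ points $a_j^2$, and one root for each interval on which $\omega$ starts from $-\infty$. The last kind of root is placed at the zero of $\omega$ in that interval, or at the right end if there is none. Then $P\omega\ge0$ and $P\omega\not\equiv0$. The degree of $P$ is $D=2k+1$ if $m=0$, and $D=2k+2$ if $m>0$.

Assume that $\rho h'$ has $D+1$ zeros $x_0,\dots,x_D>0$. Expand $P(\sigma)/\prod_i(\sigma+x_i)$ in partial fractions and integrate against $\omega/\pi$. By (8), a simple pole contributes $\kappa$ times its coefficient. A pole of higher order contributes a multiple of a derivative of $\rho h'$ at a multiple zero, which vanishes. The coefficients of the simple poles add up to $-1$. Therefore

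$$
0<\frac1\pi\int_0^\infty\frac{P(\sigma)\,\omega(\sigma)}{\prod_i(\sigma+x_i)}\,d\sigma=-\kappa\le0 ,
$$

which is absurd. So $h'$ has at most $D$ zeros, and (a) follows from Rolle's theorem.

In case (b), Rolle's theorem places all $2k+1$ zeros of $h'$ in the closed interval between the first and the last zero of $h$. By (7), $h'<0$ for large $\rho$. Since $2k+1$ is odd, $h'>0$ for small $\rho$. This gives the stated sign of $h$. Next, $\rho h'=1-\kappa-\sum p_j-\rho/b+O(\rho^2)$ can be positive near $0$ only if $\kappa+\sum p_j<1$. Finally, if $\kappa=0$, then $h$ decreases from $0$ to $-C$ beyond its last zero. ∎

We need a second bound, of Descartes type.

**Lemma 2.** *Let $\alpha_1,\dots,\alpha_r\ge0$ be distinct, and let*

$$
f(x)=\sum_{i=1}^r\Big[c_i(x+\alpha_i)^{-1/2}+c_i'(x+\alpha_i)^{-3/2}\Big],
$$

*where not all coefficients vanish and at most $d-r$ of the $c_i'$ are non-zero. Then $f$ has at most $d-1$ zeros in $x>-\min\alpha_i$. It has at most $d-2$ if $\sum c_i=0$.*

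*Proof.* We have $f(x)=\pi^{-1/2}\int_0^\infty e^{-sx}E(s)s^{-1/2}ds$, where $E(s)=\sum_i(c_i+2c_i's)e^{-\alpha_is}$. Two classical facts now apply [13, Part V, problems 75 and 80]. An exponential polynomial with $d$ coefficients has at most $d-1$ real zeros. A Laplace transform has at most as many real zeros as its integrand has sign changes. If $\sum c_i=0$, one zero of $E$ lies at $s=0$ and gives no sign change in $(0,\infty)$. ∎

### 3.2 Prescribed edges and cusps

Fix radii $0<\rho_0<\dots<\rho_N$ and put $n=N-1$. The *data* of a function $f(\rho)$ are the $2n+2$ numbers

$$
f(\rho_0),\dots,f(\rho_N),\qquad f'(\rho_1),\dots,f'(\rho_n).
$$

Let $[f]$ denote the data modulo those of constant functions. These classes form a vector space $V$ of dimension $2n+1$. We set

$$
y(b)=[G_b],\qquad w_a=[\operatorname{arsinh}(a/\rho)]\quad(0\le a<\infty),\qquad w_\infty=[-\ln\rho].
$$

Then $w_a$ is continuous on $[0,\infty]$. For a superposition of rods, the data of $h$ vanish for a suitable $C$ if and only if

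$$
y(b)=\sum_jp_jw_{a_j}. \tag{9}
$$

The vectors $v_a=(1+1/a)w_a$ extend continuously to $[0,\infty]$, with $v_0=[1/\rho]$ and $v_\infty=w_\infty$. Let $K$ be the cone of their finite non-negative combinations. The functional $[f]\mapsto f(\rho_0)-f(\rho_N)$ is positive on the compact set of all $v_a$, so $K$ is closed.

Let $K^*$ be the set of non-zero linear functionals that are non-negative on $K$. A point of $K$ lies on the boundary $\partial K$ if and only if some $\Lambda\in K^*$ vanishes on it.

**Lemma 3.** *(a) If $\Lambda\in K^*$ and $\Lambda(v_a)$ vanishes at $k$ distinct points of $(0,\infty)$ and at $e$ of the two end points, then $2k+e\le2n$.*

*(b) For distinct $a_1,\dots,a_n\in(0,\infty)$, the vectors $w_{a_j}$ are linearly independent, and some $\Lambda\in K^*$ vanishes on all of them.*

*Proof.* For any functional $\Lambda\ne0$ put $F(a)=\Lambda(w_a)$. Then $F(0)=0$ and $F'(a)=\Lambda[(a^2+\rho^2)^{-1/2}]$. As a function of $x=a^2$, the derivative $F'$ has the form of Lemma 2 with $\alpha_i=\rho_i^2$ and $d=2n+2$. Moreover $\sum c_i=0$, because $\Lambda$ annihilates constants. So $F'$ has at most $2n$ zeros in $a\ge0$.

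(a) Since $F\ge0$, the derivative $F'$ vanishes at the $k$ positive zeros of $F$. By Rolle's theorem and $F(0)=0$, it vanishes at $k$ further points. If $\Lambda(v_0)=0$, then $F'(0)=0$. If $\Lambda(v_\infty)=0$, then $F(\infty)=0$ and Rolle's theorem gives one more zero. Hence $2k+e\le2n$.

(b) Since $\dim V=2n+1$, there is a $\Lambda\neq0$ with $F(a_j)=F'(a_j)=0$ for all $j$. This accounts for all $2n$ zeros of $F'$. So the $a_j$ are the only positive zeros of $F$, and they are exactly double. Thus $\Lambda$ or $-\Lambda$ lies in $K^*$.

If $\sum\theta_jw_{a_j}=0$, then $f=\sum\theta_j\operatorname{arsinh}(a_j/\rho)$ takes the same value at $n+2$ points. Hence $\rho f'=-\sum\theta_ja_j(\rho^2+a_j^2)^{-1/2}$ has at least $n+1$ zeros, and Lemma 2 forces all $\theta_j=0$. ∎

The next lemma shows that boundary points of $K$ give $N$-fold tori. It allows for one extra long rod, which we need in section 4.

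**Lemma 4.** *Let $A\in[b,\infty]$ and $p\ge0$, and suppose that $y(b)-pw_A\in\partial K$. Then this vector has a unique representation as a non-negative combination of the $v_a$. It has the form*

$$
y(b)-pw_A=\sum_{j=1}^np_jw_{a_j},\qquad 0<a_1<\dots<a_n<b,\quad p_j>0,\quad p+\sum_jp_j<1 .
$$

*If $A<\infty$, take the rods $(a_j,p_j)$ together with the rod $(A,p)$, which is absent for $p=0$. For a suitable $C>0$, their fluid region is an $N$-fold torus with the given radii.*

*Proof.* Choose $\Lambda\in K^*$ that vanishes on $y(b)-pw_A$. Any representation uses only those $v_a$ with $\Lambda(v_a)=0$. Together with the term $pw_A$ and a suitable $C$, it defines a function (6) whose data vanish. This function has at least $2n+2$ zeros. Since $A\ge b$, the extra rod does not contribute to the number $k$ in Lemma 1.

If $v_0$ occurred, Lemma 3(a) would give $k\le n-1$, and Lemma 1(a) would allow only $2n+1$ zeros. So $m=0$, and Lemma 1(a) requires $k\ge n$. By Lemma 3(a), $\Lambda(v_a)$ then has exactly $n$ zeros. All of them lie in $(0,b)$ and occur in the representation. The weights are unique by Lemma 3(b).

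The function $h$ now has the maximal number $2n+2$ of zeros. Lemma 1(b) gives the chain pattern and $p+\sum p_j<1$. For $A<\infty$ it also gives $C>0$, so the criterion of section 2.2 applies. ∎

### 3.3 Existence and uniqueness

It remains to follow the curve $y(b)$. We show that it starts outside $K$, ends inside $K$, and can cross the boundary only inwards.

**Lemma 5.** *(a) $y(b)\notin K$ for small $b$.*

*(b) For each $\theta\in[0,1)$, we have $y(b)-\theta w_\infty\in K$ for all large $b$.*

*(c) If $y(b)\in\partial K$ and $\Lambda\in K^*$ vanishes on $y(b)$, then $\Lambda(y'(b))>0$.*

*Proof.* (a) The functions $\operatorname{arsinh}(a/\rho)$, $1/\rho$ and $-\ln\rho$ are concave in $\xi=1/\rho$. So the second divided difference at $\xi=1/\rho_0,1/\rho_1,1/\rho_N$ is non-positive on $K$. For $G_b=b^2\xi^2/4+O(b^4)$ it is positive when $b$ is small.

(b) We use the identities

$$
G_b=-\ln\rho+\operatorname{arsinh}\frac\rho b+\ln\frac b2,\qquad \rho=\int_0^\infty\ln\frac{a+\sqrt{a^2+\rho^2}}{2a}\,da .
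$$

The second says that $[\rho]=\int_0^\infty(w_a-w_\infty)\,da$, where the integrand is $O(a^{-2})$ at infinity. For $L>1$ it follows that

$$
b\big(y(b)-\theta w_\infty\big)=\int_0^1w_a\,da+\int_1^Lw_a\,da+\big((1-\theta)b-L\big)w_\infty+O(L^{-1})+O(b^{-2}).
$$

By Lemma 3(a), no $\Lambda\in K^*$ vanishes on the first term, so that term is an interior point of $K$. Choose first $L$ and then $b$ so large that the error terms do not move it out of $K$ and that $(1-\theta)b\ge L$. The other two terms then lie in $K$ as well.

(c) Let $a_j$, $p_j$ and $h$ be given by Lemma 4 with $p=0$. The function $F(a)=\Lambda(w_a)\ge0$ satisfies $F(a_j)=F'(a_j)=0$, and $\Lambda(v_0)>0$ by Lemma 3(a). Since $\operatorname{arsinh}(a/\rho)$ depends only on $a/\rho$, and $G_b$ only on $b/\rho$, we have

$$
\Lambda[\rho h']=-\sum_jp_ja_jF'(a_j)+b\,\Lambda(y'(b))=b\,\Lambda(y'(b)). \tag{10}
$$

To find the sign of the left-hand side, consider the functions

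$$
f=c+\frac{\beta}{\rho}+\sum_{j=1}^n\Big(\theta_j\operatorname{arsinh}\frac{a_j}\rho+\frac{\theta_j'}{\sqrt{a_j^2+\rho^2}}\Big),
$$

which depend linearly on $2n+2$ coefficients. Apply Lemma 2 to $\rho f'$ and then Rolle's theorem. Unless all coefficients vanish, $f$ has at most $2n+1$ zeros, and at most $2n$ if $\beta=0$. In particular, the linear map from the coefficients to the data is injective, hence bijective.

Choose $f$ with the same data as $\rho h'$. By the chain pattern,

$$
f(\rho_0)>0,\qquad f(\rho_i)=0<f'(\rho_i)\quad(1\le i\le n),\qquad f(\rho_N)<0 .
$$

So $f$ vanishes at the $n$ cusps and once in each of the $n+1$ intervals $(\rho_i,\rho_{i+1})$. These are $2n+1$ zeros. Hence $\beta\ne0$, and $f$ has no zero in $(0,\rho_0]$. Since $f\sim\beta/\rho$ for $\rho\to0$, we get $\beta>0$. Thus $\Lambda[\rho h']=\Lambda[f]=\beta\Lambda(v_0)>0$, and (10) proves the claim. ∎

We can now prove the main result.

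**Theorem 1.** *Let $N\ge2$ and $0<\rho_0<\dots<\rho_N$ be arbitrary. There is exactly one $(N-1)$-rod metric, with exactly one pair $(l,\mathcal W_{\rm in})$, that has an $N$-fold torus with these radii. This torus is the whole fluid region, so it is shielded. No metric with fewer rods has an $N$-fold torus.*

*Proof.* Let

$$
\phi(b)=\min\{\Lambda(y(b)):\Lambda\in K^*,\ |\Lambda|=1\}.
$$

This continuous function is positive, zero or negative according to whether $y(b)$ lies in the interior of $K$, on $\partial K$, or outside $K$. By Lemma 5(a, b) it has a zero $b_*$.

By Lemma 5(c), $\phi<0$ immediately below $b_*$. We claim that $\phi>0$ immediately above $b_*$. Otherwise there are $b_i\downarrow b_*$ and unit functionals $\Lambda_i\in K^*$ with

$$
\Lambda_i(y(b_i))\le0\le\Lambda_i(y(b_*)).
$$

A limit $\Lambda$ of the $\Lambda_i$ then satisfies $\Lambda(y(b_*))=0$ and $\Lambda(y'(b_*))\le0$, contrary to Lemma 5(c).

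So $\phi$ passes from negative to positive values at every zero. Therefore $b_*$ is its only zero, and $y(b)$ lies in the interior of $K$ for all $b>b_*$. Lemma 4, with $b=b_*$ and $p=0$, gives the required metric and torus.

Conversely, any $n$-rod metric with such a torus satisfies (9). By Lemma 3(b), this implies $y(b)\in\partial K$, so $b=b_*$. The rods are then fixed by Lemma 4, and $C$ is fixed by $h(\rho_0)=0$.

Finally, with fewer than $N-1$ rods, Lemma 1(a) allows at most $2N-2$ zeros of $h$, whereas $2N$ are needed. ∎

For $N=2$, the theorem says that the fish-shaped tori of the $q$-metrics correspond one-to-one to triples of radii. Each further rod allows exactly one further lobe.

## 4 Tori for a prescribed quadrupole moment

### 4.1 Shielded tori

The line density $1/4$ is known to be critical for circular geodesics, both in the Levi-Civita metric [14] and in the $q$-metric, where it corresponds to $q=-1/2$ [15]. It also gives a sharp bound on the quadrupole moment of an arbitrary line source with a shielded torus.

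**Theorem 2.** *Let $N\ge2$.*

*(a) If a metric (1) has a shielded $N$-fold torus, then $M_2/M_0^3>1$.*

*(b) For any $Q>1$ and any radii $0<\rho_0<\dots<\rho_N$, there is an $N$-rod metric with $M_2/M_0^3=Q$ in which a fluid region is an $N$-fold torus with these radii.*

*Proof.* (a) Shielding means that $H<0$ for all small $\rho$ and all $z$. By (5), we then have $2U\le\ln(1/\rho)+\text{const}$. Integrate this in $z$ over the $\delta$-neighbourhood of an interval $I$. Since $\mu\ge0$, we get

$$
4\mu(I)\operatorname{arsinh}(\delta/\rho)\le(|I|+2\delta)\big(\ln(1/\rho)+\text{const}\big).
$$

Letting $\rho\to0$ and then $\delta\to0$ gives $\mu(I)\le|I|/4$. So $\mu$ has a density $\lambda\le1/4$.

Let $\lambda_*$ equal $1/4$ on $|\zeta|<2M_0$ and vanish elsewhere. It has mass $M_0$, and $(\zeta^2-4M_0^2)(\lambda-\lambda_*)\ge0$. Integration gives

$$
\int\zeta^2d\mu\ge\int\zeta^2\lambda_*\,d\zeta=\tfrac43M_0^3 .
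$$

By (2), $M_2\ge M_0^3$, with equality only for $\lambda=\lambda_*$. That source is a single rod with $p_1=1$. By Lemma 1, four zeros of $h$ for a single rod require $p_1<1$, so equality is excluded.

(b) Let $b_*$ be as in the proof of Theorem 1. For $b\ge b_*$ and $A\in[b,\infty]$, there is exactly one $p=p(b,A)\ge0$ with $y(b)-pw_A\in\partial K$. We check this in two cases.

- For $b>b_*$, the ray $y(b)-pw_A$ starts in the interior of $K$. It leaves $K$, because $f(\rho_0)-f(\rho_N)$ becomes negative along it. By convexity it meets $\partial K$ exactly once, and $p>0$.
- For $b=b_*$, take $\Lambda\in K^*$ that vanishes on $y(b_*)$. By Lemmas 3(a) and 4 it is positive on $w_A$, so $p=0$.

Lemma 4 provides rods $(a_j,p_j)$ with $a_j<b$ and $p+\sum p_j<1$. These parameters are therefore locally bounded as functions of $(b,A)$. Any limit of them again gives a representation of a point of $\partial K$ on the limiting ray. By uniqueness, $p$, $a_j$ and $p_j$ depend continuously on $(b,A)$, including at $A=\infty$.

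On the connected set $\{b>b_*,\ b\le A<\infty\}$ we thus obtain $N$-rod metrics with the required torus. By (4), their quadrupole moment is the continuous function

$$
Q(b,A)=\frac43\,\frac{pA^3+\sum_jp_ja_j^3}{\big(pA+\sum_jp_ja_j\big)^3}-\frac13,\qquad
\lim_{A\to\infty}Q(b,A)=\frac{4}{3\,p(b,\infty)^2}-\frac13 .
$$

As $b\downarrow b_*$, we have $p(b,\infty)\to0$, so $Q(b,A)$ is unbounded above. As $b\to\infty$, Lemma 5(b) gives $p(b,\infty)\to1$, so $Q(b,A)$ comes arbitrarily close to $1$. By the intermediate value theorem it takes every value greater than $1$. ∎

The lower end of the range $1<M_2/M_0^3<4/3$ found in [3] is therefore universal for shielded tori. The upper end is a peculiarity of the single rod.

### 4.2 Tori that are not shielded

An $N$-fold torus never touches the singularity, but another component of $\mathcal T$ may do so. This is always the case in the Erez-Rosen metric, whose line density has mean value $1/2$ [16]. Once such components are allowed, the range of quadrupole moments is larger.

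**Theorem 3.** *Let $N\ge2$, $J\ge2$ and $q>-1$. There is a metric (1), with a bounded non-negative line density, that has an $N$-fold torus and the same moments $M_0,\dots,M_J$ as a given $q$-metric with this value of $q$. The values of $M_2/M_0^3$ for which some metric (1) has an $N$-fold torus are exactly those greater than $-1/3$.*

*Proof.* By scaling, let the $q$-metric have density $\lambda_0=(1+q)/2$ on $|\zeta|<1$. Take rods $(a_j,p_j^*)$ and constants $b,C$ from Theorem 1, for any radii. For small $\epsilon>0$, and for $\mathbf p=(p_1,\dots,p_n)$ in a small closed ball $B$ about $\mathbf p^*$, consider the density

$$
\lambda=\sum_j\frac{p_j}4\,\mathbf 1_{|\zeta|<\epsilon^2a_j}+\lambda_0\,\mathbf 1_{\epsilon<|\zeta|<1}+P(\zeta)\,\mathbf 1_{1/2<|\zeta|<1}.
$$

Here $P$ is the even polynomial of degree at most $J$ for which $\lambda$ has the same moments up to order $J$ as the rod of the $q$-metric. The linear system for $P$ has an invertible Gram matrix. So $P$ is continuous in $\mathbf p$ and of size $O(\epsilon)$. For small $\epsilon$ we have $\lambda\ge0$, and $M_0,\dots,M_J$ have the required values.

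Introduce scaled coordinates by $(\rho,z)=\epsilon^2(\tilde\rho,\tilde z)$. In them, the first term of $\lambda$ generates exactly the $n$-rod potential with parameters $(a_j,p_j)$. The other terms are bounded and supported in $|\zeta|\ge\epsilon$. Within distance $\epsilon/2$ of the origin, the derivatives of order $s\ge1$ of their potential are $O(\epsilon^{-s})$. In the scaled coordinates they are $O(\epsilon^{s})$.

Let $U_0$ be the value of this second potential at the origin, and use $\epsilon^2b$ and $C+2U_0$ as the parameters of the fluid. In the scaled coordinates, the function (5) then converges to the $n$-rod function as $\epsilon\to0$. The convergence is in $C^2$, uniformly in $\mathbf p\in B$, on a fixed rectangle around the unperturbed torus.

For small $B$ and $\epsilon$, the function $h$ has a unique non-degenerate minimum near each cusp $\rho_i$. Denote its value by $c_i(\epsilon,\mathbf p)$. We have

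$$
c_i(0,\mathbf p^*)=0,\qquad \frac{\partial c_i}{\partial p_j}(0,\mathbf p^*)=\operatorname{arsinh}\frac{a_j}{\rho_i}.
$$

This matrix is invertible. Otherwise a non-trivial combination $\sum\theta_j\operatorname{arsinh}(a_j/\rho)$ would vanish at $\rho_1,\dots,\rho_n$ and at infinity. It would then have $n$ critical points, contrary to Lemma 2.

Hence the map $\mathbf p\mapsto(c_1,\dots,c_n)$ has Brouwer degree $\pm1$ about $0$ on a small ball $B$ for $\epsilon=0$. By uniform convergence, the same holds for small $\epsilon>0$. So there is a $\mathbf p\in B$ with all $c_i=0$.

Since $B$ and $\epsilon$ are arbitrarily small, the resulting $H$ is arbitrarily $C^2$-close to the unperturbed one, and it is even in $z$. It therefore keeps the chain pattern, with slightly shifted radii. It also keeps $\partial_zH/z<0$ in the rectangle and $H<0$ on its boundary. By section 2.2, the rectangle contains an $N$-fold torus.

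For the last statement, note that the $q$-metrics have $M_2/M_0^3=\frac13\big((1+q)^{-2}-1\big)$, which covers $(-1/3,\infty)$. Conversely, (2) gives $M_2/M_0^3\ge-1/3$, with equality only for a point source, the Chazy-Curzon metric. There $h$ has the form (6) with $m>0$ and $k=0$. By Lemma 1(a) it has at most three zeros, which excludes every $N\ge2$. ∎

## 5 Conclusions

The double tori of the $q$-metric are the first members of an infinite family of exact fluid configurations in vacuum spacetimes. A superposition of $n$ concentric $q$-metrics can carry a chain of $n+1$ tori with one specific angular momentum, and no longer chain. The $n+2$ radii of the edges and cusps can be chosen freely, and they determine the metric, the angular momentum and the surface potential uniquely. As for the fish, lowering $\mathcal W_{\rm in}$ slightly separates the lobes, and raising it slightly merges them into one torus with several centres.

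For non-negative line sources, the possible quadrupole moments do not depend on the number $N\ge2$ of tori. Shielded chains occur exactly for $M_2/M_0^3>1$, and general chains exactly for $M_2/M_0^3>-1/3$. This makes precise the suggestion in [3] that double tori indicate a quadrupole moment. Shielded ones do, and they even require a strongly prolate source. Without shielding they do not: Theorem 3 with $q=0$ gives arbitrarily long chains in spacetimes that share any finite number of multipole moments with the Schwarzschild metric. These last chains lie very close to the singular rod.

As in [3], the fluid is a test fluid, and the singularity is meant to be cut out and replaced by an interior solution, which we have not constructed. We have shown that every lobe contains a centre, but not that it contains only one. We have not addressed the dynamical stability of the chains.
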